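\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}

\title{{\sc degenerate limits of the\\ Teichm\"uller harmonic map flow\\
via the maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Rupflin, Topping and Zhu says that if the domain of the
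Teichm\"uller harmonic map flow degenerates at infinite time, then the flow
subconverges to a branched minimal immersion or a constant map on each
component of the limit surface. We give a short proof of this theorem. The
analysis of holomorphic quadratic differentials on degenerating surfaces, on
which the earlier proofs rest, is replaced by one application of the maximum
principle to a vector field.
\end{abstract}

\section{Introduction}

Fix a smooth closed oriented surface $M$ of genus $\gamma\geq 2$, a smooth
compact Riemannian manifold $(N,G)$, isometrically embedded in some $\R^n$, and
a number $\eta>0$. The Teichm\"uller harmonic map flow of Rupflin and Topping
\cite{RT1} moves a map $u:M\to N$ and a hyperbolic metric $g$ on $M$ by
\begin{equation}\label{flow}
\frac{\partial u}{\partial t}=\tau_g(u),\qquad
\frac{\partial g}{\partial t}=\frac{\eta^2}{4}\re P_g\Phi(u,g).
\end{equation}
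In these equations $\tau_g(u)=\tr\na du$ is the tension field,
\[
\Phi(u,g)=\big(|u_x|^2-|u_y|^2-2i\langle u_x,u_y\rangle\big)\,dz^2
\]
is the Hopf differential, written in a complex coordinate $z=x+iy$, and $P_g$
projects quadratic differentials $L^2$-orthogonally onto the holomorphic ones.
As long as the flow is smooth, the energy $E=\frac12\int_M|du|^2d\mu_g$ obeys
\begin{equation}\label{energy}
\frac{dE}{dt}=-\norm{\tau_g(u)}_{L^2(M,g)}^2
-\frac{\eta^2}{16}\norm{\re P_g\Phi(u,g)}_{L^2(M,g)}^2 .
\end{equation}

Rupflin \cite{Ru} constructed a weak solution starting from any $H^1$ map and
any smooth hyperbolic metric. It is smooth apart from finitely many times, and
it can cease to exist only if the length $\ell(g(t))$ of the shortest closed
geodesic tends to zero. We call such a solution \emph{global} if it exists for
all $t\geq0$.

When $\ell(g(t))$ stays bounded away from zero, the flow subconverges, up to
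reparametrisation, to a branched minimal immersion or a constant map
\cite{RT1}. Our purpose is to give a simpler proof of the corresponding result
for degenerating metrics.

\begin{thm}[Rupflin--Topping--Zhu {\cite[Theorem 1.1]{RTZ}}]\label{main}
Let $(u,g)$ be a global weak solution of \eqref{flow} with $\ell(g(t))\to0$ as
$t\to\infty$, and write $c(t)$ for the complex structure of $g(t)$. Then one
can find times $t_i\to\infty$, an integer $1\leq k\leq 3(\gamma-1)$ and a
possibly disconnected hyperbolic surface $(\Si,h,c)$ with $2k$ punctures, with
the following properties.
\begin{enumerate}
\item The sequence $(M,g(t_i),c(t_i))$ converges to $(\Si,h,c)$ as in
Proposition \ref{DM}, with $k$ simple closed geodesics $\sigma_i^j$ being
collapsed. In particular, there are diffeomorphisms
$f_i:\Si\to M\setminus\bigcup_{j=1}^k\sigma_i^j$ for which
$f_i^*g(t_i)\to h$ and $f_i^*c(t_i)\to c$ smoothly locally.
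\item There are a map $u_\infty:\Si\to N$ and a finite set $S\subset\Si$ of
energy concentration points such that $u(t_i)\circ f_i\to u_\infty$ weakly in
$H^1_{loc}(\Si)$, weakly in $H^2_{loc}(\Si\setminus S)$, and strongly in
$W^{1,p}_{loc}(\Si\setminus S)$ for all $p\in[1,\infty)$.
\item Let $\overline\Si$ be the closed Riemann surface that results from
filling in the punctures of $(\Si,c)$. Then $u_\infty$ extends smoothly to
$\overline\Si$, and on each component the extension is a branched minimal
immersion or a constant map.
\end{enumerate}
\end{thm}

The first two parts, and the harmonicity of $u_\infty$, come from standard
compactness arguments. The difficulty is to prove that $u_\infty$ is
\emph{conformal}, because \eqref{energy} controls only the projection of the
Hopf differential, and the space onto which we project degenerates with the
surface.

Two ways of doing this are in the literature. The proof in \cite{RTZ} uses
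Fourier analysis on collars and a Riemann--Roch dimension count to find
subspaces of holomorphic quadratic differentials that converge to the space of
integrable ones on $\Si$, and then shows that the associated projections
converge. Alternatively, one can use the later uniform Poincar\'e estimate
$\norm{\Psi-P_g\Psi}_{L^1}\leq C_\gamma\norm{\bar\partial\Psi}_{L^1}$ of Rupflin
and Topping \cite{RT2}. That route is described in \cite{RT1} as the simplest,
and we know of no subsequent simplification. However, the proof of the estimate
in \cite{RT2} uses the convergence of projections from \cite{RTZ}, together
with further analysis on collars.

We instead pair the Hopf differential with a compactly supported test tensor
$b$, and split $b$ on the \emph{closed} surface into the real part of a
holomorphic quadratic differential and a part generated by a vector field $X$.
The two terms in \eqref{energy} control the two resulting pairings, provided
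that $X$ is bounded. Since the curvature is $-1$, the equation for $X$ is
$\Delta X-X=\dv b$, and the maximum principle gives
$\sup|X|\leq\sup|\dv b|$ however degenerate the surface is. We therefore need
no description of collars or cusps, no dimension count, and no compactness
theory for quadratic differentials.

The tools involved are classical. The splitting is that of York \cite{York},
and is familiar in Teichm\"uller theory from \cite{Tr}. Our derivation of it is
the usual one, as found for hyperbolic surfaces in Gicquaud--Huneau
\cite[Section 3.1]{GH}. Applying the maximum principle to $|X|^2$ in negative
Ricci curvature goes back to Bochner \cite{Bo}, and the scalar operator
$\Delta-2$ is handled similarly in Weil--Petersson geometry, cf.\ \cite{Wo}.
What we add is the observation that this bound, applied to a test tensor,
suffices for Theorem \ref{main}.

Section \ref{sect:estimate} contains the estimate, and Section \ref{sect:proof}
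the proof of the theorem. The standard results that we quote, all of which are
also used in the earlier proofs, are stated in the appendix.

\section{Trace-free tensors on closed hyperbolic surfaces}
\label{sect:estimate}

Throughout this section $g$ is an arbitrary hyperbolic metric on $M$, all
tensors are smooth, and all norms and integrals are taken over $(M,g)$. We
identify vector fields with one-forms, and write $\Delta=\na^l\na_l$ and
$(\dv b)_m=\na^lb_{lm}$.

In a complex coordinate with $g=\rho^2(dx^2+dy^2)$, a trace-free symmetric
2-tensor has the form
\[
b=\alpha\,(dx^2-dy^2)+\beta\,(dx\otimes dy+dy\otimes dx)
=\re\big((\alpha-i\beta)\,dz^2\big),
\]
so it is the real part of a unique quadratic differential. Its divergence is
\[
\dv b=\rho^{-2}\big((\alpha_x+\beta_y)\,dx+(\beta_x-\alpha_y)\,dy\big),
\]
which vanishes exactly when this differential is holomorphic. Any two quadratic
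differentials satisfy
$\langle\re\Psi,\re\Theta\rangle=\frac12\re\langle\Psi,\Theta\rangle$, so the
definition of $P_g$ gives
\begin{equation}\label{projection}
\int\langle\re\Psi,b_0\rangle=\int\langle\re P_g\Psi,b_0\rangle
\end{equation}
whenever $b_0$ is symmetric, trace-free and divergence-free.

\subsection{A splitting with uniform bounds}

To a vector field $X$ we associate the trace-free symmetric tensor
\[
(LX)_{lm}:=\na_lX_m+\na_mX_l-(\dv X)\,g_{lm}.
\]
If $a$ is any trace-free symmetric 2-tensor, then integration by parts yields
\begin{equation}\label{parts}
\int\langle a,LX\rangle=2\int\langle a,\na X\rangle=-2\int(\dv a)(X).
\end{equation}
The point of the following lemma is that neither of its bounds involves the
injectivity radius.

\begin{lemma}\label{split}
Every trace-free symmetric 2-tensor $b$ on $(M,g)$ can be written as
$b=b_0+LX$, where $b_0$ is symmetric, trace-free and divergence-free, and
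\[
\norm{b_0}_{L^2}\leq\norm{b}_{L^2},\qquad
\norm{X}_{L^\infty}\leq\norm{\dv b}_{L^\infty}.
\]
\end{lemma}

\begin{proof}(Lemma \ref{split}.)
By the Riesz representation theorem in the Hilbert space of $H^1$ vector
fields, and elliptic regularity, there is a smooth solution $X$ of
\begin{equation}\label{Xeq}
\Delta X-X=\dv b.
\end{equation}
Commuting derivatives and using $\Ric=-g$, we find
\[
(\dv LX)_m=\Delta X_m+\na^l\na_mX_l-\na_m\na^lX_l
=\Delta X_m+\Ric_{ml}X^l=\Delta X_m-X_m .
\]
Hence $b_0:=b-LX$ is divergence-free. By \eqref{parts} it is $L^2$-orthogonal
to $LX$, which gives the first bound.

At a point where $|X|^2$ attains its maximum over $M$, equation \eqref{Xeq}
shows that
\[
0\geq\tfrac12\Delta|X|^2=|\na X|^2+|X|^2+\langle X,\dv b\rangle
\geq|X|\big(|X|-|\dv b|\big).
\]
Thus $|X|\leq|\dv b|$ at that point, which gives the second bound.
\end{proof}

\subsection{Application to the Hopf differential}

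We can now bound the Hopf differential, as a distribution, in terms of the two
quantities that appear in \eqref{energy}.

\begin{prop}\label{weak}
Let $u:M\to N$ be smooth and let $\Phi=\Phi(u,g)$. Then for every trace-free
symmetric 2-tensor $b$ on $(M,g)$,
\[
\Big|\int\langle\re\Phi,b\rangle\Big|\leq
\norm{\re P_g\Phi}_{L^2}\norm{b}_{L^2}
+4\norm{\tau_g(u)}_{L^2}\norm{du}_{L^2}\norm{\dv b}_{L^\infty}.
\]
\end{prop}

\begin{proof}(Proposition \ref{weak}.)
The definition of $\Phi$ says that
\begin{equation}\label{stress}
\re\Phi(u,g)=2u^*G-|du|_g^2\,g.
\end{equation}
Since $\na du$ is symmetric, it follows that
\begin{align*}
(\dv\re\Phi)_m&=2\langle\tau_g(u),\na_mu\rangle
+2\langle\na^lu,\na_l\na_mu\rangle-2\langle\na^lu,\na_m\na_lu\rangle\\
&=2\langle\tau_g(u),\na_mu\rangle .
\end{align*}
Write $b=b_0+LX$ as in Lemma \ref{split}. Using \eqref{projection} for the
first summand and \eqref{parts} for the second, we obtain
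\[
\int\langle\re\Phi,b\rangle
=\int\langle\re P_g\Phi,b_0\rangle-4\int\langle\tau_g(u),du(X)\rangle .
\]
The claim follows from Cauchy--Schwarz and the two bounds of the lemma.
\end{proof}

\section{Convergence to branched minimal immersions}\label{sect:proof}

The first three steps below are the usual compactness argument, which goes back
to \cite{SU,St} and is used in the same way in \cite{RT1,RTZ}. Proposition
\ref{weak} enters in the fourth.

\begin{proof}(Theorem \ref{main}.)
\emph{Step 1: The times and the limit surface.}
Choose $t_0$ so that the flow is smooth for $t\geq t_0$, and let $E_0$ be the
energy at time $t_0$. By \eqref{energy}, the energy stays in $[0,E_0]$ from
then on, and the right-hand side of \eqref{energy} is integrable over
$[t_0,\infty)$. So there are times $t_i\to\infty$ at which
\begin{equation}\label{small}
E\leq E_0,\qquad \norm{\tau_g(u)}_{L^2(M,g)}\to0,\qquad
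\norm{\re P_g\Phi(u,g)}_{L^2(M,g)}\to0 .
\end{equation}
As $\ell(g(t_i))\to0$, Proposition \ref{DM} gives Part 1 along a subsequence.
Set
\[
u_i:=u(t_i)\circ f_i,\qquad h_i:=f_i^*g(t_i).
\]
Then $h_i\to h$ smoothly locally, $E(u_i,h_i)\leq E_0$ and
$\norm{\tau_{h_i}(u_i)}_{L^2(\Si,h_i)}\to0$.

\medskip\noindent\emph{Step 2: Convergence of the maps.}
The maps $u_i$ are bounded in $H^1_{loc}(\Si)$. Along a further subsequence
they converge weakly in this space, and almost everywhere, to a map
$u_\infty:\Si\to N$. Lower semicontinuity on compact subsets gives
$E(u_\infty,h)\leq E_0$. We may also assume that the energy measures
$\nu_i:=\frac12|du_i|^2_{h_i}d\mu_{h_i}$ converge weakly-$*$ to a Radon measure
$\nu$ on $\Si$, whose mass is at most $E_0$. With $\eps_0$ from Lemma
\ref{epsreg}, the set of concentration points
\[
S:=\{q\in\Si:\ \nu(\{q\})\geq\eps_0\}
\]
is therefore finite.

Each $q\in\Si\setminus S$ has a compact neighbourhood $K$ with $\nu(K)<\eps_0$,
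and hence with $\nu_i(K)<\eps_0$ for large $i$. By the convergence of the
complex structures, there are $r>0$ and, for large $i$, conformal
parametrisations $\psi_i:\overline{D_{2r}}\to(\Si,h_i)$ with image in $K$ that
converge smoothly to a conformal parametrisation centred at $q$. Write
$\psi_i^*h_i=\rho_i^2|dz|^2$; the functions $\rho_i$ are uniformly bounded. On
the Euclidean disc $D_{2r}$, the map $u_i\circ\psi_i$ has energy less than
$\eps_0$, and its tension field $\rho_i^2\,\tau_{h_i}(u_i)\circ\psi_i$ tends to
zero in $L^2$. By Lemma \ref{epsreg}, these maps are bounded in $H^2(D_r)$, so
the maps $u_i$ are bounded in $H^2$ on a fixed neighbourhood of $q$.

The sequence $u_i$ is thus bounded in $H^2_{loc}(\Si\setminus S)$, and its only
possible weak limit is $u_\infty$. It therefore converges to $u_\infty$ weakly
in that space and, by Rellich's theorem, strongly in
$W^{1,p}_{loc}(\Si\setminus S)$ for all $p<\infty$ and locally uniformly on
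$\Si\setminus S$. This is Part 2.

\medskip\noindent\emph{Step 3: The limit is harmonic.}
Let $\Pi(y)$ be the orthogonal projection of $\R^n$ onto $T_yN$. By Step 2,
\[
\tau_{h_i}(u_i)=\Pi(u_i)\Delta_{h_i}u_i\ \rightharpoonup\
\Pi(u_\infty)\Delta_hu_\infty=\tau_h(u_\infty)
\quad\text{weakly in }L^2_{loc}(\Si\setminus S).
\]
Hence $\tau_h(u_\infty)=0$ on $\Si\setminus S$. Harmonicity and energy are
conformally invariant, and $\Si\setminus S$ has finite complement in
$\overline\Si$. So by Proposition \ref{harmonic}(i), $u_\infty$ extends to a
smooth harmonic map $\overline\Si\to N$.

\medskip\noindent\emph{Step 4: The limit is conformal.}
Given $\chi\in C_c^\infty(\Si\setminus S)$, define
\[
b:=\chi\re\Phi(u_\infty,h),\qquad b_i:=b-\tfrac12(\tr_{h_i}b)\,h_i .
\]
The tensor $b_i$ is smooth, symmetric, trace-free with respect to $h_i$, and
supported in $\supp\chi$. Since $\tr_hb=0$, we have $b_i\to b$ smoothly. In
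particular, $\norm{b_i}_{L^2(\Si,h_i)}$ and
$\norm{\dv_{h_i}b_i}_{L^\infty(\Si,h_i)}$ are bounded independently of $i$.

The push-forward $(f_i)_*b_i$ has compact support in the open set $f_i(\Si)$.
It thus extends by zero to a smooth trace-free symmetric tensor on the closed
surface $(M,g(t_i))$, satisfying the same bounds. We apply Proposition
\ref{weak} to this tensor and the map $u(t_i)$. By \eqref{small}, the result is
that
\[
\int_\Si\langle\re\Phi(u_i,h_i),b_i\rangle_{h_i}\,d\mu_{h_i}\to0 .
\]
On the other hand $du_i\to du_\infty$ in $L^2(\supp\chi)$, so \eqref{stress}
shows that $\re\Phi(u_i,h_i)\to\re\Phi(u_\infty,h)$ in $L^1(\supp\chi)$.
Therefore
\[
\int_\Si\chi\,|\re\Phi(u_\infty,h)|_h^2\,d\mu_h=0 .
\]
As $\chi$ was arbitrary, the Hopf differential of $u_\infty$ vanishes on
$\Si\setminus S$, and by continuity on all of $\overline\Si$. Part 3 now
follows from Proposition \ref{harmonic}(ii).
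\end{proof}

\begin{rmk}
The flow served only to produce \eqref{small}. The argument therefore also
proves the version of Theorem \ref{main} for arbitrary degenerating sequences
of almost-minimal maps that is formulated by Huxol, Rupflin and Topping
\cite{HRT}.
\end{rmk}

\appendix
\section{Classical compactness and regularity results}

\subsection{Limits of hyperbolic surfaces}

By a hyperbolic surface $(\Si,h,c)$ with $2k$ punctures we mean the complement
$(\Si,c)$ of $2k$ points in a closed, possibly disconnected Riemann surface
$\overline\Si$, together with a complete conformal metric $h$ of curvature
$-1$. Complex structures $c_i$ converge to $c$ smoothly locally if every point
has a neighbourhood on which there are complex coordinates for $c_i$ converging
smoothly to a complex coordinate for $c$.

\begin{prop}[Deligne--Mumford compactness {\cite{DM}, \cite[Chapter IV]{Hu}}]
\label{DM}
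Let $g_i$ be hyperbolic metrics on $M$, with complex structures $c_i$, such
that $\ell(g_i)\to0$. Then there are a subsequence, an integer
$1\leq k\leq3(\gamma-1)$ and a hyperbolic surface $(\Si,h,c)$ with $2k$
punctures for which the following is true.
\begin{enumerate}
\item[(i)] We have $\Si=\widetilde M\setminus\{q^1,\dots,q^k\}$, where
$\widetilde M$ is formed from $M$ by collapsing $k$ disjoint, homotopically
nontrivial simple closed curves $\sigma^j$ to points $q^j$.
\item[(ii)] Each $(M,g_i)$ contains disjoint simple closed geodesics
$\sigma_i^1,\dots,\sigma_i^k$, homotopic to $\sigma^1,\dots,\sigma^k$ up to a
diffeomorphism of $M$, and their lengths tend to zero as $i\to\infty$.
\item[(iii)] For each $i$ there is a continuous map $M\to\widetilde M$ that
sends $\sigma_i^j$ to $q^j$ and restricts to a diffeomorphism
$M\setminus\bigcup_j\sigma_i^j\to\Si$. The inverses $f_i$ of these
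diffeomorphisms satisfy $f_i^*g_i\to h$ and $f_i^*c_i\to c$ smoothly locally on
$\Si$.
\end{enumerate}
\end{prop}

\subsection{Maps from surfaces}

We write $D_r$ for the Euclidean disc of radius $r$ about the origin.

\begin{lemma}[Small energy estimate {\cite[Lemma 2.1]{DT}}]\label{epsreg}
There are $\eps_0>0$ and $C<\infty$, depending only on $N$, such that every
smooth $v:D_{2r}\to N$ with energy $E(v;D_{2r})<\eps_0$ satisfies
\[
\int_{D_r}|\na^2v|^2\leq\frac{C}{r^2}E(v;D_{2r})+C\int_{D_{2r}}|\tau(v)|^2 .
\]
Here $v$ is regarded as a map into $\R^n$, and all quantities refer to the
Euclidean metric.
\end{lemma}

\begin{prop}\label{harmonic}
Let $\overline\Si$ be a closed Riemann surface and let $F\subset\overline\Si$
be finite.
\begin{enumerate}
\item[(i)] A harmonic map $v\in H^2_{loc}(\overline\Si\setminus F,N)$ of finite
energy extends to a smooth harmonic map on $\overline\Si$.
\item[(ii)] A smooth harmonic map $\overline\Si\to N$ with vanishing Hopf
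differential is, on each component, either constant or a branched minimal
immersion.
\end{enumerate}
\end{prop}

In (i), smoothness away from $F$ is the usual elliptic bootstrap, starting from
$|\Delta v|\leq C|dv|^2\in L^p_{loc}$ for all $p<\infty$. The extension across
$F$ is the removable singularity theorem of Sacks and Uhlenbeck
\cite[Theorem 3.6]{SU}. For (ii), see Gulliver, Osserman and Royden \cite{GOR}.

\end{document}
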